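\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\operatorname{Leb}}
\renewcommand{\epsilon}{\varepsilon}
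\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal regularity for sectional-hyperbolic attracting sets]
{The optimal regularity for finitely many physical measures and statistical stability of sectional-hyperbolic attracting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moduli of continuity $\omega$ for which every sectional-hyperbolic attracting set of every $C^{1,\omega}$ vector field has finitely many physical measures whose basins cover almost all of its topological basin. The necessary and sufficient condition is
$\liminf_{r\to0}(\log\log\frac1r)^{-1}\int_r^1\omega(t)\,dt/t=0$,
which is weaker than the Dini condition. It also characterizes statistical stability. The equilibria need not be hyperbolic, and the modulus may degenerate at them. When the condition fails we construct geometric Lorenz attractors with no physical measure, and for $\omega(r)=1/\log(1/r)$ we construct one with infinitely many.
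\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the results}

An invariant probability measure $\mu$ of a flow $\phi_t$ on a compact manifold $M$ is \emph{physical} if its \emph{basin}
\[
B(\mu)=\Big\{x\in M:\ \frac1T\int_0^T\delta_{\phi_tx}\,dt\to\mu\ \text{ weak$^*$ as }T\to\infty\Big\}
\]
has positive volume. One asks whether such measures exist, whether they are finite in number, whether their basins account for almost every orbit, and whether they are stable under perturbation. For smooth uniformly hyperbolic attractors the answers come from the theory of Sinai, Ruelle and Bowen; see \cite{BR}.

Sectional-hyperbolicity \cite{MPP,MM} extends uniform hyperbolicity to sets in which regular orbits accumulate on equilibria, such as the geometric Lorenz attractor \cite{GW}. Physical measures for these sets were obtained in dimension three in \cite{APPV,Sa}, and for transitive attractors of any dimension by Leplaideur and Yang \cite{LY}. Building on work of Crovisier, Yang and Zhang \cite{CYZ}, Araujo \cite[Theorems A and B]{Ar} proved that a sectional-hyperbolic attracting set of a vector field with H\"older derivative has finitely many physical measures, that their basins cover almost all of the topological basin, and that they are statistically stable. Later work bounds the number of these measures in dimension three \cite{Ar2}, and treats large classes of $C^\infty$, and of $C^1$ generic, multi-singular hyperbolic vector fields \cite{CWYZ}.

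Less is known below H\"older regularity. For every $C^1$ vector field, the limit measures of almost every orbit near such a set satisfy Pesin's entropy formula \cite{CYZ}. But $C^1$ systems can have horseshoes of positive volume \cite{Bo}, or horseshoes that attract almost every point \cite{BMOS}. The known positive results for all systems with a given modulus of continuity concern diffeomorphisms and assume the Dini condition; see Boukhecham \cite{Bk} for uniformly hyperbolic attractors, and Ding, Gan and Tong \cite{DGT}.

Here we find the exact range of moduli in which Araujo's theorems hold. It goes beyond the Dini condition, so the proof cannot rely on bounded distortion or on absolutely continuous holonomies.

\subsection{Preliminary definitions}

Let $M$ be a compact Riemannian manifold without boundary, with distance $d$ and volume $\m$. Let $\X^1(M)$ be the space of $C^1$ vector fields. For $G\in\X^1(M)$ we write $\phi_t$ for the flow and $\sing(G)$ for the set of equilibria. An open set $U$ with $\phi_t(\overline U)\subset U$ for $t>0$ is a \emph{trapping region}. Then $\Lambda=\bigcap_{t>0}\phi_t(U)$ is an \emph{attracting set}, with \emph{topological basin} $\bigcup_{t>0}\phi_{-t}(U)$.

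We call $\Lambda$ \emph{sectionally expanding} if there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^s\ge1$ and $d_{cu}=\dim E^{cu}\ge2$, and constants $C,\theta>0$ such that
\begin{gather*}
\|D\phi_t|E^s_x\|\le Ce^{-\theta t},\qquad
\|D\phi_t|E^s_x\|\,\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le Ce^{-\theta t},\\
|\det(D\phi_t|P)|\ge C^{-1}e^{\theta t}
\end{gather*}
for all $x\in\Lambda$, $t\ge0$ and all two-dimensional subspaces $P\subset E^{cu}_x$. If in addition its equilibria are hyperbolic, $\Lambda$ is \emph{sectional-hyperbolic}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We call it \emph{sublogarithmic} if
\begin{equation}\label{eq:sublog}
\liminf_{t\to\infty}\frac{\Omega(t)}{\log t}=0,
\qquad\text{where}\quad
\Omega(t)=1+\int_0^t\omega(e^{-s})\,ds.
\end{equation}
This is the condition in the abstract. The Dini condition says that the concave function $\Omega$ is bounded. Every modulus with $\omega(r)=o(1/\log\frac1r)$ is sublogarithmic, and a modulus equal to $1/\log\frac1r$ near $0$ is not.

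Let $\X^{1,\omega}_*(M)$ be the set of $G\in\X^1(M)$ for which there are $C>0$ and $\beta\ge0$ such that, in the charts of a finite atlas,
\begin{equation}\label{eq:reg}
\|DG(x)-DG(y)\|\le C\,\omega\Big(\frac{d(x,y)}{\|G(x)\|^{\beta}}\Big)
\qquad\text{whenever }G(x)\ne0.
\end{equation}
The case $\beta=0$ defines the usual class $\X^{1,\omega}(M)$. For $\beta>0$ the estimate degenerates at the equilibria.

\subsection{Statement of the results}

\begin{maintheorem}\label{thm:A}
Let $\omega$ be sublogarithmic and let $\Lambda$ be a sectionally expanding attracting set of $G\in\X^{1,\omega}_*(M)$. Then $\Lambda$ supports finitely many physical measures $\mu_1,\dots,\mu_k$, and their basins cover Lebesgue almost all of the topological basin of $\Lambda$. They are exactly the ergodic measures on $\Lambda$ that satisfy
\begin{equation}\label{eq:pesin}
h_\mu(\phi_1)=\int\log|\det(D\phi_1|E^{cu})|\,d\mu.
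\end{equation}
If $\Lambda$ is transitive, then $k=1$.
\end{maintheorem}

As in \cite{CYZ}, we regard \eqref{eq:pesin} as the definition of an SRB measure in low regularity. We make no claim about absolute continuity of conditional measures. The equilibria may be non-hyperbolic and infinite in number.

Let $\Phi(G)$ be the convex hull of $\mu_1,\dots,\mu_k$. The next result allows arbitrary $C^1$ perturbations, including those with no physical measure.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, let $U$ be a trapping region for $\Lambda$ and $\cN$ a weak$^*$ neighborhood of $\Phi(G)$. If $G'\in\X^1(M)$ is $C^1$ close enough to $G$, then for Lebesgue almost every $x\in U$ all accumulation points of $\frac1T\int_0^T\delta_{\phi^{G'}_tx}\,dt$, as $T\to\infty$, lie in $\cN$.
\end{maintheorem}

In particular $\Lambda$ is \emph{statistically stable}: if $G_n\to G$ in the $C^1$ topology and $\nu_n$ is a physical measure of $G_n$ supported in $U$, then every accumulation point of $(\nu_n)$ is a convex combination of physical measures of $G$.

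Condition \eqref{eq:sublog} cannot be weakened. The attractors in the next theorem are transitive and sectional-hyperbolic, with a single equilibrium.

\begin{maintheorem}\label{thm:C}
Let $\dim M\ge3$ and suppose that $\omega$ is not sublogarithmic. For each integer $k\ge0$ there is $G\in\X^{1,\omega}(M)$ with a geometric Lorenz attractor that supports exactly $k$ physical measures. For $k=0$, time averages diverge at almost every point of the topological basin. If $\liminf_{r\to0}\omega(r)\log\frac1r>0$, the value $k=\infty$ also occurs.
\end{maintheorem}

\begin{maincorollary}\label{cor:D}
Let $\dim M\ge3$. Each of the following properties holds for all sectional-hyperbolic attracting sets $\Lambda$ of all $G\in\X^{1,\omega}(M)$ if and only if $\omega$ is sublogarithmic:
\begin{enumerate}
\item the basins of finitely many physical measures cover almost all of the topological basin;
\item $\Lambda$ supports a physical measure;
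\item if $\Lambda$ is transitive, it supports at most one physical measure;
\item $\Lambda$ is statistically stable.
\end{enumerate}
If $\omega(r)\log\frac1r$ has a limit in $[0,\infty]$ as $r\to0$, the same is true of the property that $\Lambda$ supports at most finitely many physical measures.
\end{maincorollary}

Only the necessity in (4) needs a comment. Smooth approximations of the example with $k=0$ are sectional-hyperbolic, so they have physical measures, while the limit has none.

Several ingredients of the proofs come from earlier work. Logarithmic thresholds are familiar for equilibrium states, from Hofbauer \cite{Ho}, Berbee \cite{Be} and Pavlov \cite{Pa}; see \cite{WW} for flows. We use Pavlov's idea of joining a segment typical for one measure to a segment typical for another, and recovering the junction from an extremum of a Birkhoff sum. For a transitive uniformly hyperbolic attractor, uniqueness under \eqref{eq:sublog} is essentially a combination of \cite{Pa} and \cite{CYZ}. Our sets need not be transitive or have specification, and distortion is not controlled on segments that end near an equilibrium. We therefore count only segments that begin and end in a set of positive measure, and join them inside center-unstable disks, using a version of the hyperbolic times of \cite{ABV}. The examples combine Bowen's construction \cite{Bo} with Hofbauer's weights \cite{Ho}. Divergence of averages comes from excursions of infinite mean, as for random walks \cite{Ke} and maps with two neutral fixed points \cite{ATZ}.

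We leave open whether finiteness alone fails for every modulus that is not sublogarithmic, and whether it fails near every attracting set.

\begin{conjecture}
If $\omega$ is not sublogarithmic, every vector field with a sectional-hyperbolic attracting set is a $C^1$ limit of $C^{1,\omega}$ vector fields with infinitely many physical measures in the trapping region.
\end{conjecture}

\subsection{Organization of the text}

Section~\ref{sec:prelim} collects facts valid for all $C^1$ vector fields. In Section~\ref{sec:disks} we bound from below the volume of the points that follow typical orbits of an SRB measure. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:finite} and~\ref{sec:stab}. Section~\ref{sec:examples}, which is independent of the others, contains the proof of Theorem~\ref{thm:C}. The letter $C$ denotes constants that may change from line to line and never depend on the length of an orbit segment or of a word.

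\section{Preliminary results on sectionally expanding attracting sets}\label{sec:prelim}

\subsection{Cones and center-unstable disks}

Let $\Lambda$ be a sectionally expanding attracting set of $G$. Put $f=\phi_1$ and $\lambda=e^{-\beta-1}$, with $\beta$ as in \eqref{eq:reg}. The bundle $E^s$ extends to a continuous invariant contracting bundle near $\Lambda$, and each point near $\Lambda$ has a local stable disk of uniform size tangent to it \cite[Proposition 3.2 and Theorem 4.2]{AM}. Extend $E^{cu}$ continuously and set
\[
\cC_x(\alpha)=\{v^s+v^{cu}\in E^s_x\oplus E^{cu}_x:\|v^s\|\le\alpha\|v^{cu}\|\}.
\]
Multiplying $G$ by a positive constant does not affect our statements. Neither does shrinking the trapping region, since orbits of $G$ and of nearby fields pass from the old region to the new one in bounded time. We multiply $G$ by a large constant, then take $\alpha$ small, then shrink $U$, so that for $x\in U$:
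\begin{itemize}
\item[(P1)] $Df\,\cC_x(2\alpha)\subset\cC_{fx}(\alpha)$, and $Df$ contracts by a factor $1/2$ the Grassmann distance between $d_{cu}$-planes in $\cC_x(2\alpha)$;
\item[(P2)] $\|Df\,v\wedge Df\,w\|\ge e^2\lambda^{-1}\|v\wedge w\|$ if $v,w$ lie in a $d_{cu}$-plane in $\cC_x(\alpha)$;
\item[(P3)] $f$ contracts the local stable disk of $x$ by a factor $\lambda$.
\end{itemize}

A \emph{$cu$-disk} is an embedded $C^1$ submanifold $D\subset U$ of dimension $d_{cu}$ such that $0\ne G(y)\in T_yD\subset\cC_y(\alpha)$ for all $y\in D$. Its image under $f$ is again a $cu$-disk. We write $d_D$ for its intrinsic distance. We say that $D$ \emph{has radius $\delta$ at $y$} if the closed $d_D$-balls about $y$ of radii less than $\delta$ are compact.

Fix a small $r_0>0$. A set $Y\subset B(x,r_0)$ is \emph{flat at $x$} if $\exp_x^{-1}y-\exp_x^{-1}y'\in\cC_x(2\alpha)$ for all $y,y'\in Y$. In the chart at $x$, such a set is a Lipschitz graph over a subset of $E^{cu}_x$. There is $C_0\ge1$ such that, for $x\in U$:
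\begin{itemize}
\item[(D1)] If $Y$ is flat at $x$, then $f(Y)\cap B(fx,r_0)$ is flat at $fx$.
\item[(D2)] A $cu$-disk with radius $\delta\le r_0$ at $x$ contains a graph over the ball of radius $\delta/C_0$ in $E^{cu}_x$. In particular its volume is at least $\delta^{d_{cu}}/C$.
\item[(D3)] If $d(x,w)\le r\le r_0$ and a $cu$-disk $D$ has radius $C_0r$ at $w$, there is $y\in D$ with $d_D(y,w)\le C_0r$ and $d(f^jx,f^jy)\le C_0r\lambda^j$ for all $j\ge0$.
\end{itemize}
Indeed, (D1) follows from (P1) and uniform differentiability, (D2) by lifting radial segments to the disk, and (D3) by intersecting the graph in (D2) with the stable disk of $x$.

On $\Lambda$ we have $G\in E^{cu}$, since a nonzero $E^s$ component of $G$ would be unbounded in backward time. For $c>0$ consider the compact set
\[
\Lambda_c=\{x\in\Lambda:\|G(f^jx)\|\ge2ce^{-|j|}\text{ for all }j\in\ZZ\}.
\]
Flow a small disk tangent to $E^{cu}_x\cap G(x)^\perp$ for a short time. By compactness this gives $\delta_c>0$ such that each $x\in\Lambda_c$ lies in a $cu$-disk $D^x$ of finite volume which is flat at $x$ and has radius $\delta_c$ at $x$. We take $\delta_c$ so small that $B(x,\delta_c)\subset U$ and $\|G\|\ge c$ on this ball.

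\subsection{The entropy formula and limit measures}

Let $\psi$ be a continuous function on $M$ equal to $\log|\det(Df|E^{cu})|$ on $U$, and put $\psi_m=\sum_{j<m}\psi\circ f^j$. Let $\cE$ be the set of $f$-invariant probability measures $\nu$ on $\Lambda$ with $h_\nu(f)=\int\psi\,d\nu$.

We write $\cL(x)=\cL_f(x)$ for the set of accumulation points of $\frac1n\sum_{j<n}\delta_{f^jx}$, and $\bar\nu=\int_0^1(\phi_t)_*\nu\,dt$. The accumulation points of the flow averages of $x$ are the measures $\bar\nu$ with $\nu\in\cL(x)$. If $\nu\in\cE$ is $f$-ergodic, then $\bar\nu$ is ergodic for the flow and satisfies \eqref{eq:pesin}. For members of $\cE$, ``ergodic'' will mean $f$-ergodic.

\begin{lemma}\label{le:ruelle}
Every $f$-invariant probability $\nu$ on $\Lambda$ has $h_\nu(f)\le\int\psi\,d\nu$. If $\nu\in\cE$, then almost every ergodic component of $\nu$ lies in $\cE$, and $\nu(\bigcup_c\Lambda_c)=1$. In particular $\nu(\sing(G))=0$.
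\end{lemma}

\begin{proof}
Let $\nu$ be ergodic. If it is the Dirac mass at an equilibrium, then $h_\nu(f)=0<\int\psi\,d\nu$, because sectional expansion implies volume expansion.

Otherwise apply the ergodic theorem to the bounded function $\log\|G\circ f\|-\log\|G\|$. With recurrence it gives $j^{-1}\log\|G(f^jx)\|\to0$ as $j\to\pm\infty$, almost everywhere. So $\nu(\bigcup_c\Lambda_c)=1$ and $G$ has zero Lyapunov exponent. By sectional expansion the other exponents in $E^{cu}$ are positive. Hence $\int\psi\,d\nu$ is the sum of the positive exponents, which bounds the entropy by Ruelle's inequality \cite{Ru}.

The general case follows, since entropy is affine under ergodic decomposition.
\end{proof}

For $G'=G$ the next result is the generalized Pesin inequality of \cite{CCE} and \cite[Appendix A]{CYZ}; compare \cite{GYYZ}. We include a proof because we need uniformity in the vector field.

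\begin{proposition}\label{pr:ld}
Let $\nu\notin\cE$ be an $f$-invariant probability on $\Lambda$. There are open neighborhoods $\cV$ of $\nu$ and $\cU$ of $G$ in $\X^1(M)$ such that, if $f'$ is the time-one map of $G'\in\cU$, then $\cL_{f'}(x)\cap\cV=\emptyset$ for almost every $x\in U$.
\end{proposition}

\begin{proof}
Put $h=h_\nu(f)$ and take $\epsilon>0$ with $h+4\epsilon<\int\psi\,d\nu$. For this proof, reduce $\alpha$, then $U$, then choose $\rho$ and $\cU$ small. We can arrange that $f'$ maps $U$ into itself, preserves the cones, and satisfies (D1) at scale $\rho$. We can also arrange that its Jacobian on $d_{cu}$-planes in $\cC_y(2\alpha)$ is at least $e^{\psi(x)-\epsilon}$ when $d(x,y)<\rho$.

Consider the set of $y\in U$ with $d(f'^jx,f'^jy)<\rho$ for $0\le j<n$. Slice it, in the chart at $x$, by planes parallel to $E^{cu}_x$. The image of each slice under $f'^{n-1}$ is flat, so it has bounded volume. By Fubini's theorem the set has volume at most
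\begin{equation}\label{eq:bowenball}
C\exp\Big(n\epsilon-\sum_{j<n}\psi(f'^jx)\Big).
\end{equation}

Take a finite partition $\cP$ of diameter less than $\rho$ with $\nu(\partial\cP)=0$. For some $k$ there is a positive probability vector $q$ on $\cP$-words of length $k$ such that the function $I(x)=-\log q(\text{$k$-itinerary of }x)$ has $\int I\,d\nu<k(h+2\epsilon)$. Define $I'$ in the same way for $f'$. If $\cU$ is small, $I'=I$ outside a small neighborhood of the compact $\nu$-null set $\bigcup_{j<k}f^{-j}\partial\cP$. So there is a continuous $\hat I$ with $\hat I\ge I'$ for all $G'\in\cU$ and $\int\hat I\,d\nu<k(h+2\epsilon)$. Set
\[
\cV=\Big\{\eta:\int\hat I\,d\eta<k(h+2\epsilon),\ \int\psi\,d\eta>h+4\epsilon\Big\}.
\]

Suppose $\frac1n\sum_{j<n}\delta_{f'^jx}\in\cV$. For some residue $i$ modulo $k$, the sum of $I'(f'^jx)$ over $j<n$ with $j\equiv i$ is less than $n(h+2\epsilon)$. Since $q$ is a probability vector, at most $e^{n(h+2\epsilon)}$ sequences of $k$-words have this property. So such points $x$ have at most $k(\#\cP)^ke^{n(h+2\epsilon)}$ itineraries of length $n$. By \eqref{eq:bowenball} they form a set of volume at most $Ce^{-n\epsilon}$, and the Borel--Cantelli lemma concludes the proof.
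\end{proof}

\section{Center-unstable disks along typical orbits}\label{sec:disks}

\subsection{Hyperbolic times}

We say that $n$ is a \emph{$c$-time} for $y$ if
\[
\|G(f^jy)\|\ge ce^{-(n-j)}\qquad\text{for }0\le j\le n.
\]
For $y$ in a $cu$-disk $D$, let $D_n(y,\delta)$ be the preimage under $f^n$ of the open intrinsic $\delta$-ball about $f^ny$ in $f^nD$.

\begin{lemma}\label{le:hyptime}
For each $c>0$ there is $A=A(c)\ge1$ with the following property. Let $\delta\le1/A$, let a $cu$-disk $D$ have radius $A\delta$ at $y$, and let $n$ be a $c$-time for $y$. Then $f^nD$ has radius $\delta$ at $f^ny$. Moreover, for each $y'\in D_n(y,\delta)$ there is $s$ with $|s|\le A\delta$ and
\[
d(f^jy',f^j\phi_sy)\le A\delta\lambda^{n-j},\qquad0\le j\le n.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $c$. Suppose that $n$ is a $c/2$-time for $z\in D$, and take $v\in T_zD$ with $\|Df^nv\|=1$. Put $G_j=G(f^jz)=Df^jG(z)$ and write $v_j=Df^jv=t_jG_j+w_j$ with $w_j\perp G_j$. By (P2),
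\[
\|w_j\|\,\|G_j\|=\|v_j\wedge G_j\|\le C(e^{-2}\lambda)^{n-j},
\qquad\text{so}\qquad\|w_j\|\le C\lambda^{n-j}\|G_j\|.
\]
Since $v_{j+1}=t_jG_{j+1}+Df\,w_j$, we get $|t_{j+1}-t_j|\le C\lambda^{n-j}$. Also $|t_n|\le2/c$. Therefore
\begin{equation}\label{eq:inf}
\|v_j-t_nG_j\|\le C\lambda^{n-j}\qquad\text{and}\qquad\|v_j\|\le C\|G_j\|.
\end{equation}

Let $\gamma:[0,l]\to f^nD$ be a unit speed curve starting at $f^ny$, with $l<\delta$, and put $\gamma_j=f^{j-n}\gamma$. As long as $n$ is a $c/2$-time for $\gamma_0(u)$, the second estimate in \eqref{eq:inf} gives $|\frac d{du}\log\|G(\gamma_j(u))\||\le C$ for all $j\le n$. If $C\delta<\log2$, continuity shows that $n$ is a $c/2$-time along the whole curve. In particular $\gamma_0$ has length at most $Cl$. For $A\ge C$ this proves the claim on the radius.

Now take $\gamma$ ending at $f^ny'$. Let $t_n(u)$ be the coefficient associated with $\gamma'(u)$, and put $s(u)=\int_0^ut_n$. The curve $u\mapsto\phi_{-s(u)}\gamma_j(u)$ has velocity $D\phi_{-s(u)}(v_j-t_nG_j)$, so its length is at most $C\delta\lambda^{n-j}$. It joins $f^jy$ to $\phi_{-s(l)}f^jy'$. Apply $\phi_{s(l)}$ and take $A$ large.
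\end{proof}

For $x\in U$, let $H_c(x)$ be the compact set of limits of sequences $f^{n_i}x$, where $n_i\to\infty$ are $c$-times for $x$.

\begin{lemma}\label{le:typical}
Let $x\in U$ satisfy $\cL(x)\subset\cE$. Then $n^{-1}\log\|G(f^nx)\|\to0$, and $\eta(\bigcup_cH_c(x))=1$ for every $\eta\in\cL(x)$.
\end{lemma}

\begin{proof}
Put $u_j=-\log\|G(f^jx)\|$ and take an integer $B\ge1$ with $|u_{j+1}-u_j|\le B$. Let $\epsilon(t)$ be the upper density of $\{j:u_j\ge t\}$. Since $\cL(x)$ is compact and none of its elements charges $\sing(G)$, we have $\epsilon(t)\to0$ as $t\to\infty$.

If $u_n\ge\gamma n$ with $\gamma>0$, then $u_j\ge\gamma n/2$ for $n\le j\le n+\gamma n/(2B)$. If this happened infinitely often, $\epsilon(t)$ would be bounded away from zero. This proves the first claim.

Let $c=e^{-t}$. If $n$ is not a $c$-time, there is $j\le n$ with $u_j>t+n-j$. Then $u_i>t$ for a proportion at least $1/B$ of the integers $i\in[j,n]$. Working downwards from $N$, we cover the integers below $N$ that are not $c$-times by disjoint intervals of this kind. So these integers have upper density at most $B\epsilon(t)$. Hence every closed neighborhood of $H_c(x)$ has $\eta$-measure at least $1-B\epsilon(t)$, and so does $H_c(x)$.
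\end{proof}

\subsection{Shadowing and distortion}

Put $d_m(x,y)=\max_{0\le j\le m}d(f^jx,f^jy)$. We say that $y\in U$ \emph{$(m,b)$-shadows} $z$ if there is $s$ with $|s|\le b$ and
\[
d(f^jy,f^j\phi_sz)\le b(\lambda^j+\lambda^{m-j}),\qquad0\le j\le m.
\]
This implies $d_m(y,z)\le Cb$ for $b\le1$. The next lemma is the only place where \eqref{eq:reg} is used.

\begin{lemma}\label{le:dist}
Suppose that $y$ $(m,1)$-shadows $z\in\Lambda_c\cap f^{-m}\Lambda_c$.
\begin{enumerate}
\item For every $d_{cu}$-plane $F\subset\cC_y(\alpha)$ we have $\big|\log|\det(Df^m|F)|-\psi_m(z)\big|\le C\Omega(m)$, where $C$ depends only on $c$.
\item For Lipschitz $g$ and $0\le i\le j\le m$ we have $\big|\int_i^j(g(\phi_ty)-g(\phi_tz))\,dt\big|\le C$, where $C$ depends only on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $z$ by $\phi_sz$ changes $\psi_m(z)$ and the integral by a bounded amount. Item (2) follows by summing two geometric series.

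For (1), let $z_j=f^j\phi_sz$ and $\omega_j=\omega(d(f^jy,z_j)\|G(z_j)\|^{-\beta})$. We have $\|G(z_j)\|\ge C^{-1}e^{-\min(j,m-j)}$. By the choice of $\lambda$ and concavity, $\omega_j\le C\omega(e^{-\min(j,m-j)})$. Hence $\sum_{j\le m}\omega_j\le C\Omega(m)$.

Identify nearby tangent spaces by parallel transport. By \eqref{eq:reg} and Gronwall's inequality, $\|Df(f^jy)-Df(z_j)\|\le C\omega_j$. Let $\Delta_j$ be the distance between $Df^jF$ and $E^{cu}_{z_j}$, and set $\Delta_j=1$ if the base points are more than $r_0$ apart. Then
\[
\Delta_{j+1}\le\tfrac12\Delta_j+C\omega_j.
\]
This follows from (P1) when $d(f^jy,z_j)$ is small, and is trivial otherwise because $\omega_j$ is then bounded below. So $\sum_j\Delta_j\le C\Omega(m)$. At step $j$ the logarithms of the two Jacobians differ by at most $C(\Delta_j+\omega_j)$, and (1) follows.
\end{proof}

\begin{lemma}\label{le:expansive}
For each $c>0$ there is $\rho=\rho(c)>0$ such that, if $z\in\Lambda_c\cap f^{-m}\Lambda_c$, $z'\in\Lambda$ and $d_m(z,z')\le2\rho$, then $z'$ $(m,1)$-shadows $z$.
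\end{lemma}

\begin{proof}
Let $D=D^z$ and $Y=\{y\in D:d_m(y,z)<r_0\}$. By (D1) the set $f^mY$ is flat at $f^mz$, so it projects injectively to $E^{cu}_{f^mz}$. Since $m$ is a $c$-time for $z$, Lemma~\ref{le:hyptime} gives $\delta$, depending only on $c$, such that $D_m(z,\delta)\subset Y$ and all points of $D_m(z,\delta)$ $(m,1/2)$-shadow $z$. By (D2) the projection of $f^mD_m(z,\delta)$ contains the ball of radius $\delta/C_0$.

By (D3) there is $y\in D$ with $d(f^jy,f^jz')\le2C_0\rho\lambda^j$. If $\rho$ is small, then $y\in Y$ and $f^my$ projects into that ball. By injectivity $y\in D_m(z,\delta)$, and the lemma follows.
\end{proof}

\subsection{The volume of typical orbit segments}

\begin{proposition}\label{pr:volume}
Given $c,\delta_0>0$ there is $\delta\in(0,\delta_0)$ such that the following holds with $r=\delta/(6C_0)$. Let $p\in\Lambda_c$, let $\mu\in\cE$ be ergodic, and let $K\subset\Lambda_c\cap B(p,r)$ be a Borel set with $\mu(K)>0$. Then there are $C>0$, an infinite set $\cM\subset\NN$ with bounded gaps, and finite sets $Q_m\subset K\cap f^{-m}K$ such that, for $m\in\cM$:
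\begin{enumerate}
\item $Z_m:=\sum_{z\in Q_m}e^{-\psi_m(z)}\ge m^{-1/4}e^{-C\Omega(m)}$.
\item Every $cu$-disk $D$ with radius $\delta_0$ at some point of $B(p,r)$ contains pairwise disjoint open subsets $D_{z,m}$, $z\in Q_m$. The points of $D_{z,m}$ $(m,1)$-shadow $z$, and $f^mD_{z,m}$ has radius $\delta$ at some point of $B(p,2r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=A(c)$ and $\rho=\rho(c)$. For every $m\ge0$ let $Q_m$ be a maximal subset of $K\cap f^{-m}K$ whose points are at $d_m$-distance at least $\rho$ from each other. We take $\delta$ small in terms of $c$ and $\delta_0$, with $2A\delta\le\min\{\delta_0,\delta_c\}$.

\smallskip\noindent\emph{Step 1: the subdisks.}
Let $D$ have radius $2A\delta$ at a point of $B(p,r)$, and let $z\in Q_m$. By (D3) there is $y\in D$ such that $D$ has radius $A\delta$ at $y$ and $d(f^jy,f^jz)\le\delta\lambda^j$. For small $\delta$, the norms of $G$ at these two points differ by at most $ce^{-j}\le\frac12\|G(f^jz)\|$. As $f^mz\in\Lambda_c$, it follows that $m$ is a $c$-time for $y$.

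Put $D_{z,m}=D_m(y,\delta)$. By Lemma~\ref{le:hyptime} its points $(m,C\delta)$-shadow $z$. For small $\delta$ they are at $d_m$-distance less than $\rho/2$ from $z$, so these sets are disjoint. This proves (2) for all large $m$.

By (D2) and Lemma~\ref{le:dist}, the volume of $D_{z,m}$ is at least $e^{-\psi_m(z)-C\Omega(m)}$. Taking $D=D^p$ we obtain
\begin{equation}\label{eq:upper}
Z_m\le e^{C\Omega(m)}\qquad\text{for all }m\ge0.
\end{equation}

\smallskip\noindent\emph{Step 2: an entropy inequality.}
Fix $n\ge1$. For $\mu$-almost every $x$ define
\[
\tau(x)=\min\{j\ge0:f^jx\in K\},\quad\iota(x)=f^{\tau(x)}x,\quad\ell(x)=n+\tau(f^nx)-\tau(x).
\]
The segment of length $\ell(x)\ge0$ starting at $\iota(x)$ ends at $\iota(f^nx)$. It consists of the excursions from $K$ to $K$ that begin at times in $[0,n)$. So Kac's formula gives, whether or not $\tau$ is integrable,
\begin{equation}\label{eq:kac}
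\int\ell\,d\mu=n,\qquad\int\psi_{\ell(x)}(\iota x)\,d\mu(x)=n\int\psi\,d\mu=nh_\mu(f).
\end{equation}
Let $Q$ be the disjoint union of the $Q_m$. Choose measurably $\pi(x)\in Q_{\ell(x)}$ with $d_{\ell(x)}(\iota x,\pi x)\le\rho$. We claim that every $q:Q\to(0,1]$ with $\sum q\le1$ satisfies
\begin{equation}\label{eq:kraft}
nh_\mu(f)\le I:=\int-\log q(\pi x)\,d\mu(x).
\end{equation}

We use Katok's formula \cite[Theorem 1.1]{Ka}. It says that, for ergodic $\mu$ and any $\gamma\in(0,1)$, $h_\mu(f)=\lim_{\epsilon\to0}\liminf_{m}\frac1m\log N(m,\epsilon)$, where $N(m,\epsilon)$ is the least number of $d_m$-balls of radius $\epsilon$ that cover a set of measure at least $\gamma$.

Assume $I<\infty$, take $I'>I$, and put $\gamma=(1-I/I')/2$. Choose $L'$ with $\mu(\tau>L')<\gamma$. By Markov's inequality, for every $k$ the set
\[
X_k=\Big\{x:\ \tau(x)\le L',\ \prod_{i<k}q(\pi f^{in}x)\ge e^{-kI'}\Big\}
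\]
has measure at least $\gamma$. Classify its points by $\tau(x)$ and the word $(\pi f^{in}x)_{i<k}$. There are at most $(L'+1)e^{kI'}$ classes. If $x,x'$ are in one class and $m=\sum_{i<k}\ell(f^{in}x)$, then $\iota x\in K\cap f^{-m}K$ and $d_m(\iota x,\iota x')\le2\rho$. By Lemma~\ref{le:expansive}, $\iota x'$ $(m,1)$-shadows $\iota x$.

The points that $(m,1)$-shadow a given point split into $C(\epsilon)$ sets of $d_m$-diameter less than $\epsilon$, with $C(\epsilon)$ independent of $m$. Indeed, it suffices to prescribe the shift $s$ and the two ends of the segment with enough precision. Since $\tau(x)\le L'$ and $\tau(x)+m\ge kn$, we get $N(kn,\epsilon)\le C(\epsilon)e^{kI'}$, with a larger $C(\epsilon)$. This proves \eqref{eq:kraft}.

\smallskip\noindent\emph{Step 3: the lower bound.}
Choose an integer $L$ with $\mu(\tau>L)\le1/16$. Then $Y=\{|\ell-n|\le L\}$ has measure at least $7/8$. Put
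\[
w_m=\frac1{4L+2}\ \text{ if }|m-n|\le L,\qquad w_m=\frac{e^{-m/n}}{4n}\ \text{ otherwise}.
\]
Then $\sum_{m\ge0}w_m\le1$ and $\int-\log w_\ell\,d\mu\le\frac18\log n+C$.

Apply \eqref{eq:kraft} with $q(z)=w_me^{-\psi_m(z)}/Z_m$ for $z\in Q_m$. Lemmas~\ref{le:dist} and~\ref{le:expansive} give $\psi_\ell(\pi x)\le\psi_\ell(\iota x)+C\Omega(\ell)$. By \eqref{eq:kac} the entropy cancels, leaving
\[
0\le\int\big(-\log w_\ell+\log Z_\ell+C\Omega(\ell)\big)\,d\mu.
\]
Use \eqref{eq:upper} outside $Y$, and $\int\Omega(\ell)\,d\mu\le\Omega(n)$, which is Jensen's inequality. We obtain
\[
\mu(Y)\log\max_{|m-n|\le L}Z_m\ge-\tfrac18\log n-C\Omega(n).
\]
The constants do not depend on $n$. So for every large $n$, item (1) holds for some $m\in[n-L,n+L]$.
\end{proof}

\section{Finitely many ergodic physical measures}\label{sec:finite}

In this section and the next, $\omega$ is sublogarithmic.

\subsection{An open set attached to each ergodic SRB measure}

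\begin{proposition}\label{pr:open}
For each ergodic $\mu\in\cE$ there is an open set $O_\mu\subset U$ with $\mu(O_\mu)>0$ such that every $x\in O_\mu$ with $\cL(x)\subset\cE$ belongs to $B(\bar\mu)$.
\end{proposition}

\begin{proof}
Choose $c$ with $\mu(\Lambda_c)>0$ and a point $p$ in the support of $\mu|\Lambda_c$. Let $\delta,r$ be given by Proposition~\ref{pr:volume} for $c$ and $\delta_0=\delta_c$. Put $O_\mu=B(p,r)$.

Suppose that $x\in O_\mu$ has $\cL(x)\subset\cE$ and $x\notin B(\bar\mu)$. Then some $\eta\in\cL(x)$ has $\bar\eta\ne\bar\mu$. By Lemmas~\ref{le:ruelle} and~\ref{le:typical} there are an ergodic component $\nu\in\cE$ of $\eta$ and $c'>0$ such that
\[
\bar\nu\ne\bar\mu\qquad\text{and}\qquad\nu(H_{c'}(x)\cap\Lambda_{c'})>0.
\]
Let $p'$ be a point in the support of the restriction of $\nu$ to this compact set.

\smallskip\noindent\emph{Step 1: a transition from $\mu$ to $\nu$.}
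Let $W$ be any $cu$-disk with radius $\delta$ at a point of $B(p,2r)$. By (D3) there is $y\in W\cap B(p,\delta)$ such that $W$ has radius $\delta/2$ at $y$ and $d(f^jx,f^jy)\le\delta\lambda^j$.

By Lemma~\ref{le:typical}, $\|G(f^jy)\|\ge\frac12\|G(f^jx)\|$ for all $j\ge j_0$, with $j_0$ independent of $W$. For $j<j_0$ the norm $\|G(f^jy)\|$ is bounded below, since $\|G(y)\|\ge c$. So there is $c''>0$, independent of $W$, such that every $c'$-time $k$ for $x$ is a $c''$-time for $y$. By Lemma~\ref{le:hyptime}, $f^kW$ then has radius $\delta_0'=\delta/(2A(c''))$ at $f^ky$.

Let $\delta',r'$ be given by Proposition~\ref{pr:volume} for $c'$ and $\delta_0'$. Since $p'\in H_{c'}(x)$, we can fix a $c'$-time $k$ for $x$ with $d(f^kx,p')+\delta\lambda^k<r'$. For every $W$ as above, the disk $f^kW$ now has radius $\delta_0'$ at a point of $B(p',r')$.

\smallskip\noindent\emph{Step 2: orbits that make the transition at time $m$.}
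Take a Lipschitz function $g$ with $\int g\,d\bar\mu<-1$ and $\int g\,d\bar\nu>1$. By the ergodic theorem there are $C$ and sets $K\subset\Lambda_c\cap B(p,r)$ and $K'\subset\Lambda_{c'}\cap B(p',r')$, with $\mu(K)>0$ and $\nu(K')>0$, such that
\begin{equation}\label{eq:drift}
\int_{-j}^0g(\phi_tz)\,dt\le C-j,\qquad\int_0^jg(\phi_tz')\,dt\ge j-C
\end{equation}
for all $j\ge0$, $z\in K$ and $z'\in K'$. Apply Proposition~\ref{pr:volume} to $K$ and to $K'$, using primes for the objects attached to $K'$.

Let $N$ be large, fix $m'\in\cM'\cap[N,2N]$, and put $D=D^p$. For $m\in\cM\cap[1,N]$, Step 1 allows us to define the disjoint union
\[
E_m=\bigcup_{z\in Q_m}\ \bigcup_{z'\in Q'_{m'}}f^{-m-k}\big((f^{m+k}D_{z,m})_{z',m'}\big)\subset D.
\]
The map $f^{m+k+m'}$ sends each piece onto a disk of radius $\delta'$. By Lemma~\ref{le:dist}, its Jacobian on the piece is at most $\exp(\psi_m(z)+\psi_{m'}(z')+C\Omega(N))$. Hence
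\begin{equation}\label{eq:Em}
\m_D(E_m)\ge e^{-C\Omega(N)}Z_mZ'_{m'}\ge N^{-1/2}e^{-C\Omega(N)}.
\end{equation}

\smallskip\noindent\emph{Step 3: bounded overlap.}
For $y\in D$ put $S_j(y)=\int_0^jg(\phi_ty)\,dt$. If $y\in E_m$, then \eqref{eq:drift}, applied at $f^mz\in K$ and at $z'\in K'$, and Lemma~\ref{le:dist}(2) give
\[
S_j(y)-S_m(y)\ge|j-m|-C,\qquad0\le j\le N.
\]
If $y\in E_{m_1}\cap E_{m_2}$, adding two such inequalities gives $|m_1-m_2|\le C$. Thus $\sum_m\m_D(E_m)\le C$.

There are at least $N/C$ values of $m$. So \eqref{eq:Em} yields $N^{1/2}\le e^{C\Omega(N)}$ for all large $N$, with $C$ independent of $N$. This contradicts \eqref{eq:sublog}.
\end{proof}

\subsection{Finiteness and covering of the topological basin}

Cover the $f$-invariant probabilities on $\Lambda$ that are not in $\cE$ by countably many open sets $\cV_i$ given by Proposition~\ref{pr:ld}, with corresponding neighborhoods $\cU_i$ of $G$. Let $\cE_0$ be the set of $f$-invariant probabilities on $\Lambda$ that lie in no $\cV_i$. It is a compact subset of $\cE$, and $\cL(x)\subset\cE_0$ for almost every $x\in U$.

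\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\mu\in\cE$ is ergodic, Proposition~\ref{pr:open} shows that almost every point of $O_\mu$ lies in $B(\bar\mu)$. So $\bar\mu$ is physical.

Each $\eta\in\cE_0$ has an ergodic component $\mu\in\cE$ with $\supp\mu\subset\supp\eta$, and then $\eta(O_\mu)>0$. This is an open condition on $\eta$. By compactness there are ergodic $\nu_1,\dots,\nu_l\in\cE$ such that every $\eta\in\cE_0$ charges some $O_{\nu_i}$. Hence the orbit of almost every $x\in U$ enters some $O_{\nu_i}$, and then $x\in B(\bar\nu_i)$ by Proposition~\ref{pr:open}. The flow preserves null sets, so these basins cover almost all of the topological basin.

The basin of any physical measure on $\Lambda$ lies in the topological basin, so that measure is one of the $\bar\nu_i$. Call the distinct ones $\mu_1,\dots,\mu_k$. They are ergodic and satisfy \eqref{eq:pesin}. By the first paragraph and ergodic decomposition,
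\begin{equation}\label{eq:hull}
\bar\eta\in\Phi(G)\qquad\text{for every }\eta\in\cE.
\end{equation}
So no other ergodic measure of the flow satisfies \eqref{eq:pesin}.

If $\Lambda$ is transitive, then for all $i,j$ some open set $\phi_t(O_{\nu_i})\cap O_{\nu_j}$ is nonempty. Almost all of its points lie in both basins, so $k=1$.
\end{proof}

\section{Statistical stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may take $\cN$ open. Suppose that the conclusion fails along a sequence $G_n\to G$, with time-one maps $f_n$. For each $n$ it fails on a set of positive volume. So we can choose $x_n\in U$ and $\eta_n\in\cL_{f_n}(x_n)$ such that
\[
\int_0^1(\phi^{G_n}_t)_*\eta_n\,dt\notin\cN,\qquad\text{and}\qquad\eta_n\notin\cV_i\ \text{ whenever }G_n\in\cU_i.
\]
Pass to a subsequence with $\eta_n\to\eta$. The measure $\eta$ is $f$-invariant and carried by $\overline U$, hence by $\Lambda$. For each $i$ we have $G_n\in\cU_i$ for large $n$, so $\eta\notin\cV_i$. Thus $\eta\in\cE$, and $\bar\eta\in\Phi(G)$ by \eqref{eq:hull}. But $\bar\eta$ is a limit of measures outside $\cN$, a contradiction.
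\end{proof}

\section{Lorenz attractors with a prescribed number of physical measures}\label{sec:examples}

We prove Theorem~\ref{thm:C}. We choose weights on words, turn them into the gap lengths of a horseshoe, and insert the horseshoe in a Lorenz map.

\subsection{Weights on words}

Fix $N\ge2$ \emph{colors}. Let $\cZ$ be a family of periodic two-sided sequences of colors, no two of them shifts of each other, in which every color occurs. A finite word is \emph{good} if it occurs in a member of $\cZ$. For a nonempty finite word or a one-sided sequence $w$, let $\kappa(w)\in[1,\infty]$ be the supremum of the lengths of its good prefixes. Let $\sigma$ delete the first letter.

Let $(a_n)_{n\ge1}$ be positive and nonincreasing, with $a_n\le C\omega(e^{-n})$, and put $a_\infty=0$. Define
\[
p_n=e^{-(a_1+\dots+a_n)},\qquad E(w)=\sum_{0\le j<|w|}a_{\kappa(\sigma^jw)}.
\]
We need two properties:
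\begin{itemize}
\item[(W1)] The sum of $e^{-E(w)}$ over all finite words is finite.
\item[(W2)] For each $z\in\cZ$ there is $L$ such that every subword of $z$ of length $L$ has exactly one good extension by one letter to the left.
\end{itemize}

\begin{lemma}\label{le:constant}
Suppose that $\omega$ is not sublogarithmic and that $\cZ$ consists of the $N$ constant sequences. We can choose $(a_n)$ so that $N\sum p_n\le1/2$ and $\sum np_n=\infty$. Then (W1) and (W2) hold.
\end{lemma}

\begin{proof}
Write $W_n=a_1+\dots+a_n$. Start with $a_n=C\omega(e^{-n})$, where $C$ is so large that $W_n\ge2\log(n+1)$ for all $n$, and with $n_0=1$. We modify the sequence in stages, changing finitely many terms at each stage and keeping $W_n\ge\frac32\log n$.

Given $n_i$, replace $a_n$ by $\min\{a_n,t\}$ for $n>n_i$. The minimum of $W_n-\frac32\log n$ over $n>n_i$ is attained and is continuous in $t>0$. It is nonnegative for large $t$ and negative for small $t$. Choose $t$ so that it is zero, and let $n_{i+1}$ be a place where it is attained.

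In the limit, $p_n\le n^{-3/2}$, with equality at $n_1,n_2,\dots$. As $p_n$ decreases, $\sum_{n\le n_i}np_n\ge n_i^{1/2}/2$. Finally increase $a_1$ until $N\sum p_n\le1/2$.

If the maximal runs of one color in $w$ have lengths $m_1,\dots,m_j$, then $e^{-E(w)}=p_{m_1}\cdots p_{m_j}$. This gives (W1), and (W2) holds with $L=1$.
\end{proof}

\begin{lemma}\label{le:infinite}
Suppose that $\inf_{n\ge1}n\,\omega(e^{-n})>0$. Then (W1) and (W2) hold for an infinite family $\cZ$, with $N=3$ and $a_n=A/n$ for large $A$.
\end{lemma}

\begin{proof}
We use periodic approximations of the period-doubling sequence. For $q\ge0$ let $z_q(i)=2$ if $2^q$ divides $i$. Otherwise let $z_q(i)\in\{0,1\}$ be the parity of the $2$-adic valuation of $i$. Put $\cZ=\{z_q:q\ge0\}$.

Four consecutive letters of $z_q$ tell whether $q=0$. If $q\ge1$ they also determine the parity of their position, because odd positions carry $0$ and one of two consecutive even positions does not. The even positions carry a copy of $z_{q-1}$ with $0$ and $1$ exchanged. By induction, a subword of length $2^{j+2}$ determines $q'=\min\{q,j+1\}$ and its own position modulo $2^{q'}$.

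If $q\le j$, the subword therefore determines the whole sequence, which gives (W2). If $q>j$, it determines all letters except those at multiples of $2^{j+1}$. So a good word whose length $h$ is a power of $2$ has at most $9$ good extensions by $h$ letters to the left. This is trivially true for $h\le2$ as well.

Now write a word as $w=w_n\cdots w_1$, and put $\kappa_t=\kappa(w_t\cdots w_1)\le t$. Then $E(w)=AE_0(w)$, where $E_0(w)=\sum_{t\le n}1/\kappa_t\ge\log(n+1)$. Let $h_0$ be the least power of $2$ with $h_0\ge n$. Consider the dyadic intervals $(i-h,i]\subset(0,h_0]$ that meet $(0,n]$. Call one \emph{regular} if $(i-2h,i]\subset(0,n]$ and the subword in these $2h$ positions is good, and \emph{irregular} otherwise.

All but at most three irregular intervals of length $h$ have $2h\le i\le n-h$. For each of them, $\kappa_t<3h$ for all $t\in(i,i+h]$. So the number of irregular intervals is at most
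\[
3(1+\log_2h_0)+\sum_{t\le n}\ \sum_{h=2^j>\kappa_t/3}\frac1h\le CE_0(w).
\]
Starting from $(0,h_0]$, repeatedly bisect every irregular interval of length greater than $1$. This gives a binary tree with at most $CE_0(w)$ vertices. Given $n$ and the tree, we recover $w$ from right to left with at most $9$ choices per leaf. Since $n\le e^{E_0(w)}$, at most $e^{Cx}$ words have $E_0(w)\le x$, for $x\ge1$. Here $C$ is an absolute constant, and (W1) holds for $A>C$.
\end{proof}

For finite $k$ we use Lemma~\ref{le:constant} with $N=\max\{k,2\}$, and let $\cZ_0$ consist of $k$ members of $\cZ$. For $k=\infty$ we use Lemma~\ref{le:infinite} and $\cZ_0=\cZ$.

For $z\in\cZ_0$, let $\zeta_z$ give mass $e^{-E(w)}$ to each one-sided sequence $w$ that ends in a tail of $z$. This measure is finite. Indeed, write $w=w'z'$, with $z'$ a tail of $z$ and $|w'|$ minimal. For $j<|w'|$, either $\kappa(\sigma^jw)=\kappa(\sigma^jw')$, or $\sigma^jw'$ is good and $\kappa(\sigma^jw)\le|\sigma^jw'|+L$ by (W2). Hence
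\[
E(w)\ge E(w')-\sum_n(a_n-a_{n+L})\ge E(w')-La_1,
\]
and (W1) applies. Let $\zeta$ be a sum of the $\zeta_z$ with positive coefficients and finite total mass; for $k=0$ it is zero. It satisfies $\zeta(\{\sigma w\})=e^{a_{\kappa(w)}}\zeta(\{w\})$ for all $w$.

\subsection{A horseshoe of class $C^{1,\omega}$}

Let $\cA=\{1,\dots,2N\}$, and assign the $N$ colors to the $N$ pairs $\{i,2N+1-i\}$. Define $\kappa$, $E$ and goodness for words over $\cA$ through their colors, and put $s(u)=2e^{a_{\kappa(u)}}$.

Let $\ell(u)=2^{-|u|}e^{-E(u)}$ for finite words $u$, including the empty word. Let $\mathfrak m$ be the measure on $\cA^\NN$ that draws the colors according to $\zeta$, and then each letter independently and uniformly among the two of its color. For nonempty $u$,
\begin{equation}\label{eq:conformal}
\ell(\sigma u)=s(u)\ell(u),\qquad\mathfrak m[\sigma u]=\int_{[u]}s\,d\mathfrak m,
\end{equation}
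where $[u]$ is the cylinder of $u$.

Let $J=(-\eta,\eta)$, with $\eta$ specified in the next subsection. Multiply $\ell$ and $\mathfrak m$ by one constant so that $\sum_u\ell(u)+\mathfrak m(\cA^\NN)=|J|$. Starting from $J_\emptyset=\overline J$, define closed intervals $J_u$ of length $\mathfrak m[u]+\sum_v\ell(uv)$, the sum being over all finite words $v$. Inside $J_u$, place the intervals $J_{ui}$, $i\in\cA$, in order, leaving $2N+1$ gaps of equal length. The union $\Gamma_u$ of these gaps has length $\ell(u)$. The Cantor set $X=\bigcap_n\bigcup_{|u|=n}J_u$ is identified with $\cA^\NN$, and Lebesgue measure on it with $\mathfrak m$. By symmetry, $0$ is the midpoint of the central gap of $\Gamma_\emptyset$.

Take a smooth function $P$ on $[0,1]$ with $P(0)=P(1)=P'(1)=0$, $P'(0)=1$ and $P'\ge-e^{-a_1}/4$. For $|u|=n\ge2$, let $u^-$ be $u$ without its last letter, and put $\epsilon_u=s(u^-)/s(u)-1$. Then $\epsilon_u=e^{a_{n-1}-a_n}-1$ if $u$ is good, and $\epsilon_u=0$ otherwise.

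On each $J_i$, let $g$ be the increasing homeomorphism onto $\overline J$ that sends each gap of $\Gamma_u$ to the corresponding gap of $\Gamma_{\sigma u}$, as follows. On the two outer gaps of $\Gamma_u$, for $|u|\ge2$, it is $t\mapsto t+\epsilon_uP(t)$ in affine coordinates $t\in[0,1]$ with $t=0$ at the outer endpoint. On all other gaps it is affine, with slope $s(u)$.

\begin{lemma}\label{le:horseshoe}
The map $g$ is of class $C^{1,\omega}$, and $g'\ge3/2$.
\end{lemma}

\begin{proof}
Let $\gamma_n=g'$ on $\Gamma_u$ for $1\le|u|\le n$, and $\gamma_n=s(u)$ on $J_u\setminus\Gamma_u$ for $|u|=n$. By the choice of $\epsilon_u$, the function $\gamma_n$ is continuous, and $|\gamma_n-\gamma_{n-1}|\le C(a_{n-1}-a_n)$. So $\gamma_n$ converges to a continuous $\gamma\ge3/2$, with $|\gamma-\gamma_n|\le Ca_n$ and $\gamma=s$ on $X$. By \eqref{eq:conformal}, the integral of $\gamma$ over each $J_u$, and over each gap, is the length of its image. Hence $g'=\gamma$.

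The function $\gamma_n$ varies only on the outer gaps of good words $u$ of length $j$ with $2\le j\le n$. These gaps have length at least $2^{-j}p_j/C\ge e^{-j}/C$, because $a_j\to0$. So the Lipschitz constant of $\gamma_n$ is at most
\[
C\max_{2\le j\le n}a_{j-1}e^j\le Ce^n\omega(e^{-n}),
\]
by concavity. If $e^{-n-1}<|x-y|\le e^{-n}$, we conclude that $|\gamma(x)-\gamma(y)|\le C\omega(e^{-n})\le C\omega(|x-y|)$.
\end{proof}

\subsection{The Lorenz map}

Let $b=1.769\ldots$ be the real root of $b^3=2b+2$, and let $T_0(x)=bx-\sgn x$ on $[-1,1]\setminus\{0\}$. Put $\xi=1/(b+1)$ and $\eta=(2-b)/b<\xi$. The map $T_0$ is odd, and
\[
0^-\mapsto1\mapsto b-1\mapsto\xi\mapsto-\xi\mapsto\xi,\qquad-\eta\mapsto b-1.
\]
The points $0,\pm\eta,\pm\xi,\pm(b-1),\pm1$ bound a Markov partition with irreducible transition matrix.

The orbits of $0^\pm$ and $\pm\eta$ never return to $\overline J$. So each branch of the first return map $F_0$ to $J$ is an increasing affine map from an interval $V$ onto $J$, with slope $b^{r(V)}$, where $r(V)$ is the return time. Return times of a finite irreducible Markov chain have exponential tails. Also, a point $y$ near $0$ follows the orbit of $0^\pm$ outside $J$ as long as $b^n|y|<\xi-\eta$. Therefore the intervals $V$ cover almost all of $J$, and
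\begin{equation}\label{eq:branches}
\sum_Vr(V)|V|<\infty,\qquad d(V,0)\ge|V|/C.
\end{equation}
Likewise $F_0'(y)\to\infty$ as $y$ tends to $0$, to $\pm\eta$, or to an endpoint of some $V$ from outside.

Choose branch domains $V_1<\dots<V_N<0<V_{N+1}<\dots<V_{2N}$. Define $\theta=(g|J_i)^{-1}\circ F_0$ on $V_i$. We extend $\theta$ to an increasing homeomorphism of $\overline J$ that fixes $0$ and is smooth on the closure of each of the $2N+2$ remaining intervals, so that:
\begin{itemize}
\item $\theta'$ is continuous, and positive except at $0$;
\item $\theta(y)=y|y|$ near $0$, and $\theta(y)=y$ near $\pm\eta$;
\item $\theta'\le\vartheta F_0'$ for some $\vartheta<1$.
\end{itemize}
To see that this is possible, note that the last condition holds on the $V_i$ by Lemma~\ref{le:horseshoe}, and near the ends of each remaining interval because $F_0'\to\infty$ there. The integral of $\theta'$ over such an interval can be made arbitrarily small. The interval contains a branch domain, over which $F_0'$ has integral $|J|$. Adding a bump there, we reach any prescribed integral less than $|J|$.

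Extend $\theta$ by the identity to $[-1,1]$ and set $T=T_0\circ\theta^{-1}$. Its first return map to $J$ is $F=F_0\circ\theta^{-1}$. This map has full branches on the intervals $\theta V$, satisfies $F'\ge1/\vartheta$, and equals $g$ on the $J_i$. Every interval has an iterate under $T$ that covers $J$, and $T$ has the same Markov transitions as $T_0$. So $T$ is transitive.

\subsection{The vector field}

Let $T_1(x)=(b\sqrt{|x|}-1)\sgn x$. Then $T=T_1\circ\chi$, where $\chi=\theta^{-1}\cdot|\theta^{-1}|$. The map $\chi$ is a $C^{1,\omega}$ diffeomorphism of $[-1,1]$, equal to the identity near $0$. Extend it to a $C^{1,\omega}$ diffeomorphism of $[-2,2]$ that is the identity near $\pm2$.

Carry out the geometric Lorenz construction \cite{GW}, \cite[Section 3.3]{AP}, with a linear saddle with eigenvalues $2,-1,-4$ and affine connecting maps. It gives a smooth vector field on a ball in $\mathbb R^3$ with a cross-section $\Sigma=[-2,2]\times[-1,1]$. The return map is $(T_1(x),Q(x,y))$, where $|Q|\le2/3$ and $|\partial_yQ|\le1/2$. The return time depends only on $x$ and equals $-\frac12\log|x|+O(1)$. The direction $\partial_y$ extends to an invariant line field $E^s$, which at the saddle is the eigenspace of $-4$.

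In a flow box $\Sigma\times[0,t_0]$ following $\Sigma$, replace the vector field $\partial_t$ by
\[
\partial_t+\varrho(y)\,(\partial_t\chi_t)(\chi_t^{-1}x)\,\partial_x,\qquad\chi_t=\mathrm{id}+\varsigma(t)(\chi-\mathrm{id}).
\]
Here $\varsigma$ increases smoothly from $0$ to $1$ and is constant near the ends. The smooth cutoff $\varrho$ equals $1$ on $[-3/4,3/4]$ and vanishes near $\pm1$. The new field $G$ is $C^{1,\omega}$, since its formula involves no derivative of $\chi$.

For $|y|\le3/4$ the line field $E^s$ remains invariant, and the return map is $(T(x),Q(\chi x,y))$. For small $\epsilon$ it sends the rectangle $\Sigma'=[-1-\epsilon,1+\epsilon]\times[-3/4,3/4]$, minus the line $x=0$, into a compact subset of its interior. So $G$ has a geometric Lorenz attractor $\Lambda$, which is transitive because $T$ is.

We check sectional-hyperbolicity. For the Dirac mass at the saddle, the Lyapunov exponent on $E^s$ is $-4$ and those on $T_\Lambda M/E^s$ are $-1$ and $2$. For any other ergodic measure, typical orbits cross $\Sigma$ with positive frequency. The exponent on $E^s$ is then negative. Those on the quotient are zero and positive, because $F'\ge1/\vartheta$ and $T'=b$ outside $J$.

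A continuous subadditive cocycle over a compact set, with negative growth rate for every ergodic measure, has uniformly negative growth rate \cite{SS}. Hence $E^s$ is uniformly contracted and is dominated by the quotient, and area on the quotient is uniformly expanded. By domination, the graph transform gives a continuous invariant complement $E^{cu}$ of $E^s$, isomorphic to the quotient. So $\Lambda$ is sectional-hyperbolic.

To place the example in $M$, multiply by a strong linear contraction of dimension $\dim M-3$ and extend from a chart by a cutoff. This does not change the physical measures on $\Lambda$.

\subsection{Counting the physical measures}

The intervals $\theta V$ with $V\notin\{V_1,\dots,V_{2N}\}$ cover almost all of $\Gamma_\emptyset$. Define $\hat F=F^{|u|+1}$ on $\Gamma_u$. This map is defined almost everywhere on $J\setminus X$. It is uniformly expanding and has full branches indexed by the pairs $(u,V)$.

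The logarithms of the derivatives of its inverse branches are uniformly Lipschitz. For the factor $\theta\circ(F_0|V)^{-1}$, this follows from $|(\log\theta')'(y)|\le C/|y|$ and \eqref{eq:branches}. The other factor is, in affine coordinates, the inverse of a composition of maps $t+\epsilon P(t)$ with $\sum\epsilon\le C\sum_n(a_{n-1}-a_n)\le C$. Hence all iterates of $\hat F$ have uniformly bounded distortion.

Let $\mathbb P$ be normalized Lebesgue measure on $J$. Let $(u_n,V^n)$ be the branch used at the $n$th iterate of $\hat F$, and let $\cF_n$ be generated by the first $n$ branches. Where these are defined, we have, with uniform constants,
\begin{equation}\label{eq:gibbs}
\mathbb P(u_{n+1}=u,\,V^{n+1}=V\mid\cF_n)\asymp\ell(u)|\theta V|,\qquad
\mathbb P(\hat F^nx\in X\mid\cF_n)\asymp\mathfrak m(\cA^\NN).
\end{equation}
Almost every orbit in the topological basin crosses $\Sigma'$ above $J$, and all maps involved preserve null sets. So it suffices to follow almost every $x\in J$.

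\begin{proof}[Proof of Theorem~\ref{thm:C} for $1\le k\le\infty$]
Here $\mathfrak m\ne0$, so by \eqref{eq:gibbs} almost every orbit lands in $X$. By the definition of $\mathfrak m$, it then lands in one of the sets $X_z$, $z\in\cZ_0$, of points whose color sequence is a tail of $z$.

Lebesgue measure on $X_z$ is a positive multiple of the product of a Bernoulli measure and the uniform measure on a periodic orbit. It is therefore invariant and ergodic for $g$. Return times are bounded on $X_z$, so the suspension of its natural extension gives an ergodic probability $\mu_z$ on a horseshoe in $\Lambda$. Vertical segments are contracted, so $(x,y)\in B(\mu_z)$ for almost every $x\in X_z$ and all $|y|\le3/4$.

Different $z$ give disjoint horseshoes. Thus the $\mu_z$ are $k$ distinct physical measures whose basins cover almost all of the topological basin, and there are no others.
\end{proof}

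For the remaining case we use L\'evy's conditional Borel--Cantelli lemma. For nonnegative adapted variables $Y_n$, almost surely $\sum\mathbb E(Y_{n+1}|\cF_n)<\infty$ implies $\sum Y_n<\infty$. For indicator variables the converse also holds.

\begin{proof}[Proof of Theorem~\ref{thm:C} for $k=0$]
Now $\mathfrak m=0$, so almost surely all the $(u_n,V^n)$ are defined. Put
\[
t_n=\sum_{i\le n}(|u_i|+r(V^i)),\qquad\bar p(t)=\sum_{j>t}p_j,\qquad H(t)=\sum_j\min\{j,t\}\,p_j.
\]
The function $H$ is concave with right derivative $\bar p$, and it is unbounded by Lemma~\ref{le:constant}. We claim that $\sum_n\bar p(t_n)=\infty$ almost surely.

By \eqref{eq:gibbs} and $N\sum p_j\le1/2$, the conditional expected number of maximal runs of one color of length $j$ in $u_{n+1}$ is at most $Cp_j$. Let $R_{n+1}$ be $r(V^{n+1})$ plus the sum of the lengths of the runs of $u_{n+1}$, each truncated at $t_n$. Using \eqref{eq:branches} we get $\mathbb E(R_{n+1}|\cF_n)\le CH(t_n)$.

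On the event $\sum\bar p(t_n)<\infty$, L\'evy's lemma gives two conclusions almost surely. First, $\sum\bar p(t_n)R_{n+1}/H(t_n)<\infty$. Second, for large $n$ no run of $u_{n+1}$ is longer than $t_n$, so that $t_{n+1}=t_n+R_{n+1}$. For such $n$, concavity gives
\[
\log H(t_{n+1})-\log H(t_n)\le\bar p(t_n)R_{n+1}/H(t_n).
\]
Then $H(t_n)$ is bounded, which is impossible. This proves the claim.

Fix one of the two colors. The conditional probability that $u_{n+1}$ has only this color and is longer than $t_n$ is comparable to $\bar p(t_n)$. By the claim and L\'evy's lemma, this happens infinitely often almost surely, for each color.

By \eqref{eq:branches}, the flow time of the branch of $F$ on $\theta V$ is comparable to $r(V)$. So for each color, almost every orbit has time intervals $[\tau,\tau']$, with $\tau\to\infty$ and $\tau'-\tau\ge\tau/C$, during which it uses only the branches $J_i$ of that color.

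Choose a continuous $\varphi\ge0$, supported in a short flow box following $\Sigma$, that vanishes along the returns of the first color and has integral at least $1$ along each return of the second. Its averages over the intervals $[\tau,\tau']$ are $0$ for the first color and at least $1/C$ for the second. If the time averages of $\varphi$ converged, these averages would converge to the same limit. So time averages diverge almost everywhere, and $\Lambda$ supports no physical measure.
\end{proof}

\end{document}
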